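\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\EE}{\operatorname{\mathbb E}}
\newcommand{\PP}{\operatorname{\mathbb P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\orth}{\mathrm{O}}
\newcommand{\Ustar}{U^{\star}}
\newcommand{\Spm}{S_d^{(\pm)}}
\newcommand{\dframe}{d_{\mathrm{frame}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Rgrad}{\nabla^{\mathrm R}}
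\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Cstat}{C_{\mathrm{stat}}}
\newcommand{\Cmar}{C_{\mathrm{mar}}}

\title{Estimating the best orthogonal frame in Wasserstein distance:\\ a short proof of the statistical rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distribution that clusters along mutually perpendicular lines singles out a basis, which can be estimated by minimizing the cost of transporting a sample onto such lines. D\'iaz, Garc\'ia Trillos, L\'opez-Casta\~no, and Yang proved that this estimator converges at the rate $n^{-1/2}\log n$. Their proof controls the jumps of the empirical gradient under a margin assumption. We give an elementary, self-contained proof of about one page that compares objective values instead. One net and one Chernoff bound yield a single inequality, which both localizes the estimator and gives its rate. The resulting theorem contains theirs, has explicit constants and a smaller error bound, and needs neither the margin assumption nor smoothness of the population objective.
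\end{abstract}

\section{Introduction}

Choosing coordinates in which data look sparse is a common goal of factor analysis and dictionary learning. D\'iaz, Garc\'ia Trillos, L\'opez-Casta\~no, and Yang \cite{DGLY} formulate it as a transport problem: among all measures carried by $d$ perpendicular lines through the origin of $\RR^d$, find the one closest to the data distribution in the $2$-Wasserstein distance. This paper gives a short proof of their main statistical theorem \cite[Theorem~10]{DGLY}.

\paragraph{The problem} Let $d\ge2$, and let $x_1,\dots,x_n$ be independent samples from a probability measure $\mu$ on $\RR^d$. Once the lines are fixed as the spans of the columns of $U=[u_1,\dots,u_d]\in\orth(d)$, the cheapest transport sends each point to its nearest line. The cost of moving $x$ is
\begin{equation}\label{eq:loss}
\ell(x,U):=\min_{j}\|x-(u_j^\top x)u_j\|^2=\|x\|^2-\|U^\top x\|_\infty^2,
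\end{equation}
and the population and empirical objectives are
\[
\Ec(U):=\EE_{x\sim\mu}\ell(x,U)\qquad\text{and}\qquad\Ec_n(U):=\frac1n\sum_{i=1}^n\ell(x_i,U).
\]
Fix a minimizer $\Ustar$ of $\Ec$. We ask how far a minimizer $\Ustar_n$ of $\Ec_n$ can be from $\Ustar$ in the distance $\dframe$, which ignores the order and signs of the columns.

\paragraph{The challenge} A uniform bound of order $n^{-1/2}$ on $|\Ec_n-\Ec|$, combined with quadratic growth of $\Ec$, gives only the rate $n^{-1/4}$. To do better, \cite{DGLY} proves uniform convergence of gradients. This is delicate because the gradient of $\Ec_n$ jumps whenever a sample changes its nearest line. The proof there counts such samples by covering the sphere with stripes, and it assumes a margin condition to keep the count small. It also uses Clarke subdifferentials, concentration in Hilbert space, and a separate covering argument to bring $\Ustar_n$ near $\Ustar$.

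\paragraph{Statistical complexity} The loss itself has no jumps. If $U$ is at distance $r$ from $\Ustar$, then $\ell(x,U)-\ell(x,\Ustar)$ has size at most $2r\|x\|^2$, while its mean is of order at least $r^2$ for small $r$. Thus $U$ is very unlikely to beat $\Ustar$ on the sample once $r$ is well above $n^{-1/2}$. A union bound over a net excludes all such $U$ together.

\begin{theorem}[Convergence of the empirical frame -- informal version of Theorem~\ref{thm:main}]\label{thm:informal}
Suppose that $\|x\|^2$ is $K$-sub-exponential under $\mu$, and that $\Ec$ grows quadratically in $\dframe(\cdot,\Ustar)$, with modulus $m$, on a sublevel set. Then, for large $n$ and with high probability,
\[
\dframe(\Ustar_n,\Ustar)\lesssim\frac{Kd}{m}\sqrt{\frac{\log n}{n}}+\frac1n.
\]
\end{theorem}

Three comments place this result. First, it implies \cite[Theorem~10]{DGLY} in full, including the sample-size threshold, the probability, and the dependence on every parameter (Corollary~\ref{cor:original}). Second, the term of order $d^2$ that comes from the margin condition disappears. For the Gaussian mixtures of \cite[Proposition~9]{DGLY}, where $K\asymp1$ and $m\asymp d^{-1}$, the bound improves from $\widetilde{\mathcal O}(d^{7/2}/\sqrt n)$ to $\widetilde{\mathcal O}(d^{2}/\sqrt n)$. Third, we bypass the uniform convergence of subgradients in \cite[Proposition~16]{DGLY} and do not reprove it. Nor do we revisit the separate result on stochastic gradient descent \cite[Theorem~11]{DGLY}, whose proof does not involve counting switches.

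\paragraph{Outline} After a discussion of earlier work, Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:assumptions} lists the assumptions. Section~\ref{sec:main} states the results, and Section~\ref{sec:analysis} contains the whole proof of the main theorem. Appendix~\ref{app:comparison} compares our hypotheses and constants with those of \cite{DGLY}. No proof below relies on a result from that paper.

\subsection{Related work}

\paragraph{Rates for M-estimators} It is classical that a Lipschitz loss and quadratic growth give a consistent estimator the asymptotic rate $n^{-1/2}$, with no smoothness of the empirical objective \cite[Theorem~5.52 and Corollary~5.53]{vdV}. Sch\"otz \cite{Schotz} gives finite-sample versions under moment conditions. Zekhnini, Escande, and Iutzeler \cite{ZEI} treat nonconvex losses with sub-Gaussian increments and local growth, after a separate localization step. These results rest on chaining and peeling, which remove the logarithm at a fixed confidence level. The theorem of \cite{DGLY} allows a logarithm, and we use that room to avoid both tools.

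\paragraph{Fast rates from a single net} The ingredients of our proof are known. Bounding the loss from below on each ball of a finite cover goes back to Wald's consistency proof \cite{Wald}. Combining a net with an exponential inequality is standard in stochastic programming \cite[Section~5.3]{SDR}, and in learning theory \cite{MW,Mehta}, where fast rates come from comparing the fluctuations of the excess loss with its mean \cite{BM}. Measuring deviations against a weight that is bounded away from zero is also an old device \cite{Haussler}. The closest argument that we know is that of Liu, Zhang, Zhang, Jin, and Yang \cite[Theorem~1]{Liu}. They pass from Lipschitz continuity and growth to a Bernstein condition, then to a central condition, and then use a net. They assume a deterministic Lipschitz constant, a convex risk on a convex domain, and global growth, none of which is available here. Dinh, Ho, Nguyen, and Nguyen \cite{Dinh} allow unbounded losses and local growth, using chaining and different Bernstein conditions near to and far from the optimum.

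Our contribution is to see that this approach proves the theorem of \cite{DGLY}, and to arrange it so that a single random event suffices. Capping the weight at $1$ removes the separate localization step. Putting the discretization error inside the tested random variable removes the need to control the empirical Lipschitz constant.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation} We write $\|\cdot\|$ for the Euclidean norm of a vector, and $\|\cdot\|_{\op}$ and $\|\cdot\|_{\Fr}$ for the operator and Frobenius norms of a matrix. The group of signed permutation matrices is $\Spm$. By \eqref{eq:loss}, $\ell(x,UR)=\ell(x,U)$ for all $R\in\Spm$.

\paragraph{Distances between frames} Let $d_g(U,V)$ be the infimum of the Frobenius lengths of curves in $\orth(d)$ from $U$ to $V$, and set
\[
\dframe(U,V):=\min_{R\in\Spm}d_g(UR,V).
\]
A curve is at least as long as its chord, so $\|U-V\|_{\op}\le\|U-V\|_{\Fr}\le d_g(U,V)$. The Riemannian gradient $\Rgrad$, the logarithm $\Log$, and the parallel transport $\mathsf P$ of this metric are needed only for the comparison with \cite{DGLY}.

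\section{Assumptions}\label{sec:assumptions}

We make one assumption on the tails of $\mu$ and one on the shape of $\Ec$.

\begin{assumption}[\textbf{Exponential moment}]\label{ass:tail}
There is $K>0$ such that $\EE_{x\sim\mu}\exp(\|x\|^2/K)\le2$.
\end{assumption}

Since $e^t\ge1+t$, this gives $\EE\|x\|^2\le K$.

\begin{assumption}[\textbf{Quadratic growth on a sublevel set}]\label{ass:growth}
There are $m,\rho>0$ such that every $U\in\orth(d)$ with $\Ec(U)-\Ec(\Ustar)\le\rho$ satisfies
\[
\Ec(U)-\Ec(\Ustar)\ge\frac m2\,\dframe(U,\Ustar)^2.
\]
\end{assumption}

For comparison, the hypotheses of \cite[Assumptions~3--7]{DGLY} include the following.
\begin{itemize}
\item[(H1)] The number $K:=\inf\{s>0:\EE\exp(\|x\|^2/s)\le2\}$ is finite.
\item[(H2)] On an open, geodesically convex neighborhood $\Nc$ of $\Ustar$, the function $\Ec$ is $C^2$, and there are $m,L>0$ such that, for all $U,V\in\Nc$,
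\begin{gather}
\Ec(V)\ge\Ec(U)+\langle\Rgrad\Ec(U),\Log_U(V)\rangle+\frac m2\,d_g(U,V)^2,\label{eq:sc}\\
\|\Rgrad\Ec(U)-\mathsf P_{V\to U}\Rgrad\Ec(V)\|_{\Fr}\le L\,d_g(U,V).\label{eq:smooth}
\end{gather}
\item[(H3)] For some $\rho>0$, the set $\{U:\Ec(U)\le\Ec(\Ustar)+\rho\}$ lies in $\bigcup_{R\in\Spm}\Nc R$.
\end{itemize}
That paper also assumes a switching margin condition, which supplies positive constants $\eta_0$, $\Cmar$, and $\Delta_{\Nc}$. We never use this condition. The next proposition is proved in Appendix~\ref{app:comparison}.

\begin{proposition}[The original hypotheses imply ours]\label{prop:hyp}
Under \textup{(H1)--(H3)}, Assumptions~\ref{ass:tail} and~\ref{ass:growth} hold with the same $K$, $m$, and $\rho$. Moreover, $m\le L$.
\end{proposition}

\section{Main results}\label{sec:main}

\paragraph{Empirical risk minimization} Our theorem covers every frame that fits the sample at least as well as $\Ustar$, and hence every empirical minimizer.

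\begin{theorem}[Rate for the empirical frame]\label{thm:main}
Suppose Assumptions~\ref{ass:tail} and~\ref{ass:growth} hold, and let $n\ge5$ satisfy $n/\log n\ge(16Kd/\rho)^2$. With probability at least $1-n^{-d^2}$, every $U\in\orth(d)$ with $\Ec_n(U)\le\Ec_n(\Ustar)$ satisfies
\[
\dframe(U,\Ustar)\le\max\left\{\frac{64Kd}{m}\sqrt{\frac{\log n}{n}},\ \frac1n\right\}.
\]
\end{theorem}

\paragraph{The original statement} The theorem of \cite{DGLY} involves absolute constants $C_0,C_1>0$ and $C_B,\Cstat>1$ whose values are not specified. We obtain it for any choice of the first three. Put $M_k:=\EE\|x\|^k$, $\rho_0:=\min\{\rho,K\}$, and $r_{\Nc}:=\sup_{U\in\Nc}d_g(U,\Ustar)$, and let $\omega_k$ be the area of the unit sphere in $\RR^k$. Define
\begin{align*}
\Gamma&:=C_1\bigl(2K+2C_0\sqrt{M_4}\bigr),\qquad
\Lambda_d:=2+\tfrac14d(d-1)+\tfrac12d(d-1)\log(1+4r_{\Nc}),\\
A_1&:=2\bigl(\sqrt{8M_4}+\sqrt2\,\Gamma\bigr)\sqrt{\Lambda_d}+L(1+r_{\Nc})+4M_2+48K\Cmar d(d-1),\\
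A_2&:=72Kd(d-1)\sqrt{\Cmar d},\qquad A_3:=4\Gamma\Lambda_d+108Kd^2(d-1).
\end{align*}

\begin{corollary}[Theorem 10 of \cite{DGLY}]\label{cor:original}
Let $\Cstat\ge\max\{1280,\exp(1024/C_1^2)\}$; for instance, take $C_1=32$ and $\Cstat=1280$. Assume the hypotheses of \cite{DGLY}, fix $\beta\in(0,1)$, and let
\[
n>\max\left\{\frac{16}{\eta_0^2},\ \frac{4}{\Delta_{\Nc}^2},\ \frac{K^2\log(8n)}{C_BM_2^2},\ \Cstat\frac{K^2}{\rho_0^2}\left[d^2\log\frac{\Cstat\sqrt d\,K}{\rho_0}+\log\frac{\Cstat}{\beta}\right]\right\}.
\]
With probability at least $1-\beta-3/n-2(d-1)\pi^{d-2}\omega_d\omega_{d-1}^{-1}n^{-(d-1)}$, every empirical minimizer satisfies
\[
\dframe(\Ustar_n,\Ustar)\le\frac1m\left[A_1\frac{\log n}{\sqrt n}+A_2\frac{(\log n)^{3/2}}{n^{3/4}}+A_3\frac{(\log n)^2}{n}\right].
\]
\end{corollary}

The deduction in Appendix~\ref{app:comparison} uses only the last of the four thresholds and only the term $A_1$.

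\section{Analysis}\label{sec:analysis}

We record two elementary estimates, combine them into a bound on the excess risk, and then apply that bound twice.

\subsection{Two elementary estimates}

\begin{lemma}[Increments of the loss]\label{lem:lip}
For all $x\in\RR^d$ and $U,V\in\orth(d)$,
\[
|\ell(x,U)-\ell(x,V)|\le\min\bigl\{1,\ 2\|U-V\|_{\op},\ 2\dframe(U,V)\bigr\}\,\|x\|^2.
\]
\end{lemma}

\begin{proof}
The numbers $\|U^\top x\|_\infty$ and $\|V^\top x\|_\infty$ lie in $[0,\|x\|]$ and differ by at most $\|U-V\|_{\op}\|x\|$. By \eqref{eq:loss}, this gives the first two bounds. For the third, apply the second with $UR$ in place of $U$, use $\|UR-V\|_{\op}\le d_g(UR,V)$, and minimize over $R\in\Spm$.
\end{proof}

\begin{lemma}[Chernoff bound]\label{lem:chernoff}
Let $W_1,\dots,W_n$ be independent copies of a random variable $W$ with $\EE e^{|W|}\le2$ and $\EE W\ge a\ge0$. Then $\PP(W_1+\dots+W_n\le0)\le e^{-na^2/4}$.
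\end{lemma}

\begin{proof}
We have $a\le\EE|W|\le\EE e^{|W|}-1\le1$, so $\lambda:=a/2$ lies in $[0,1]$. Comparing power series gives $e^{-\lambda W}\le1-\lambda W+\lambda^2(e^{|W|}-1)$. Hence $\EE e^{-\lambda W}\le1-\lambda a+\lambda^2\le e^{-a^2/4}$. By Markov's inequality and independence, the probability in question is at most $(\EE e^{-\lambda W})^n$.
\end{proof}

\subsection{A weighted bound on the excess risk}

Define a noise level $\sigma$ and a weight $b$ by
\[
\sigma:=16d\sqrt{\frac{\log n}{n}}\qquad\text{and}\qquad
b(U):=\max\Bigl\{\frac1n,\ \min\bigl\{1,\,2\dframe(U,\Ustar)\bigr\}\Bigr\}.
\]
Thus $b(U)$ is twice the distance to $\Ustar$, clipped to the interval $[1/n,1]$.

\begin{proposition}[Excess risk of competitive frames]\label{prop:key}
Suppose Assumption~\ref{ass:tail} holds and $n\ge5$. With probability at least $1-n^{-d^2}$, every $U\in\orth(d)$ with $\Ec_n(U)\le\Ec_n(\Ustar)$ satisfies
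\begin{equation}\label{eq:key}
\Ec(U)-\Ec(\Ustar)\le K\sigma\,b(U).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Bc$ be the set of $U\in\orth(d)$ that violate \eqref{eq:key}. This set does not depend on the sample.

\emph{The net.} Put $\varepsilon:=1/(2n^2)$. Let $\Vc$ be a maximal subset of $\Bc$ whose points are more than $\varepsilon$ apart in operator norm. The operator-norm balls of radius $\varepsilon/2$ around these points are disjoint and lie in the ball of radius $1+\varepsilon/2$ around $0\in\RR^{d\times d}$. Comparing volumes gives
\[
|\Vc|\le(1+2/\varepsilon)^{d^2}=(1+4n^2)^{d^2}\le n^{3d^2}.
\]
For $V\in\Vc$, define
\[
f_V(x):=\ell(x,V)-\ell(x,\Ustar)-n^{-2}\|x\|^2.
\]
By maximality, each $U\in\Bc$ is within $\varepsilon$ of some $V\in\Vc$. For that $V$, Lemma~\ref{lem:lip} gives $f_V(x)\le\ell(x,U)-\ell(x,\Ustar)$ for all $x$. So if some $U\in\Bc$ has $\Ec_n(U)\le\Ec_n(\Ustar)$, then $\sum_if_V(x_i)\le0$ for some $V\in\Vc$.

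\emph{One net point.} Fix $V\in\Vc$. Since $b(V)\ge1/n$ and $\sigma\ge2/n$, we have $n^{-2}\le b(V)$ and $n^{-2}\le\sigma b(V)/2$. Lemma~\ref{lem:lip}, the fact that $V\in\Bc$, and $\EE\|x\|^2\le K$ therefore give
\[
|f_V(x)|\le2b(V)\|x\|^2\qquad\text{and}\qquad\EE f_V(x)\ge K\sigma b(V)-Kn^{-2}\ge\tfrac12K\sigma b(V).
\]
Hence $W:=f_V(x)/(2Kb(V))$ satisfies $|W|\le\|x\|^2/K$ and $\EE W\ge\sigma/4$. By Assumption~\ref{ass:tail} and Lemma~\ref{lem:chernoff},
\[
\PP\Bigl(\sum_{i=1}^nf_V(x_i)\le0\Bigr)\le e^{-n\sigma^2/64}=n^{-4d^2}.
\]
A union bound over the at most $n^{3d^2}$ points of $\Vc$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Work on the event of Proposition~\ref{prop:key}. Let $\Ec_n(U)\le\Ec_n(\Ustar)$, and put $r:=\dframe(U,\Ustar)$. The condition on $n$ says that $K\sigma\le\rho$. Since $b(U)\le1$, inequality \eqref{eq:key} gives $\Ec(U)-\Ec(\Ustar)\le\rho$, so Assumption~\ref{ass:growth} applies to $U$. If $r>1/n$, then $b(U)\le2r$, and a second use of \eqref{eq:key} gives
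\[
\frac m2r^2\le\Ec(U)-\Ec(\Ustar)\le2K\sigma r.
\]
Thus $r\le\max\{4K\sigma/m,\,1/n\}$, as claimed.\qed

\begin{remark}[Other sparsity levels]
The proof uses only that $\|\cdot\|_\infty$ is a norm, bounded by the Euclidean norm and invariant under signed permutations. The Euclidean norm of the $s$ largest entries in absolute value has the same properties. Hence Theorem~\ref{thm:main} holds, with the same constants, for the $s$-sparse loss $\min_{\|z\|_0\le s}\|x-Uz\|^2$, whenever Assumption~\ref{ass:tail} holds and the corresponding risk satisfies Assumption~\ref{ass:growth}.
\end{remark}

\section*{AI disclaimer}
This manuscript, including its proofs, was written by an AI model.

\appendix
\section{Technical proofs for Corollary~\ref{cor:original}}\label{app:comparison}

\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
\emph{Growth.} Since $\Ustar$ minimizes $\Ec$, we have $\Rgrad\Ec(\Ustar)=0$. If $\Ec(U)-\Ec(\Ustar)\le\rho$, then (H3) gives $R\in\Spm$ with $UR\in\Nc$. By invariance and \eqref{eq:sc},
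\[
\Ec(U)-\Ec(\Ustar)=\Ec(UR)-\Ec(\Ustar)\ge\frac m2d_g(UR,\Ustar)^2\ge\frac m2\dframe(U,\Ustar)^2.
\]

\emph{Tails.} By \eqref{eq:sc}, $\Ec$ is not constant, so $\mu$ is not the point mass at $0$ and $K>0$. The infimum in (H1) is then attained, by monotone convergence.

\emph{The bound $m\le L$.} Take $V\in\Nc$ with $t:=d_g(V,\Ustar)>0$. Adding \eqref{eq:sc} for the pairs $(\Ustar,V)$ and $(V,\Ustar)$, and then using \eqref{eq:smooth}, gives $mt^2\le\|\Rgrad\Ec(V)\|_{\Fr}\,t\le Lt^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:original}]
\emph{Sample size.} Put $q:=K/\rho_0\ge1$, $w:=\Cstat\sqrt d\,q$, and $n_0:=\Cstat d^2q^2\log w$. The last threshold gives $n>n_0\ge\Cstat\ge5$. Also $n_0\le w^4\log w\le w^5$. Since $t/\log t$ increases for $t\ge e$,
\[
\frac{n}{\log n}\ge\frac{n_0}{\log n_0}\ge\frac{\Cstat d^2q^2}{5}\ge\Bigl(\frac{16Kd}{\rho}\Bigr)^2.
\]
By Proposition~\ref{prop:hyp}, Theorem~\ref{thm:main} applies. Its failure probability is $n^{-d^2}\le3/n$.

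\emph{Error bound.} From $\Gamma\ge2C_1K$ and $\Lambda_d\ge d^2/8$ we get $A_1\ge2C_1Kd+L$. From $n>\Cstat$ we get $\sqrt{\log n}\ge32/C_1$. Together with $m\le L$, these give
\[
\frac{64Kd}{m}\sqrt{\frac{\log n}{n}}+\frac1n\le\frac{2C_1Kd+L}{m}\cdot\frac{\log n}{\sqrt n}\le\frac{A_1}{m}\cdot\frac{\log n}{\sqrt n}.
\]
The terms with $A_2$ and $A_3$ are nonnegative, so the corollary follows.
\end{proof}

\end{document}
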